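\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpazo,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hyp}{\mathbb H}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\noindent{\Large\bfseries A short route to the Birman--Series set}

\vspace{0.4cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Buser and Parlier showed that the midpoint of a long simple geodesic arc on a
hyperbolic surface is exponentially close to a simple complete geodesic, with
constants that do not depend on the surface. We give a short proof, which also
lowers their additive constant from $20$ to $12$. Their analysis of spines is
replaced by the observation that paths which merge whenever they meet cannot cross.

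\section{Introduction}

Simple geodesics occupy very little of a hyperbolic surface. Birman and Series
\cite{BS} proved that the union of the complete ones, now called the
Birman--Series set, is nowhere dense, and Buser and Parlier \cite{BP18} bounded
the size of its holes from below. In the opposite direction, the same authors
recently showed that a finite piece of geodesic is enough to locate the set
\cite[Theorem 1.1]{BP}. The purpose of this note is to give a simpler proof of
their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $X$ be a complete orientable hyperbolic surface of finite area and let
$0<\varepsilon\leq 1$. The midpoint of any simple geodesic arc on $X$ of length
at least
$$
2\log\left(\frac1\varepsilon\right)+12
$$
lies within distance $\varepsilon$ of a simple complete geodesic, and hence of a
geodesic lamination.
\end{theorem}

The statement in \cite{BP} has $\varepsilon<\frac1{10}$ and $20$ in place of
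$12$. Our constant is not optimized either. The gain carries over to their
application to surfaces with large systole, where $e^{10}$ becomes $e^6$.

\begin{corollary}\label{cor:dense}
For infinitely many $g$, there is a closed hyperbolic surface of genus $g$ whose
Birman--Series set is $e^6g^{-2/3}$-dense.
\end{corollary}

We begin as Buser and Parlier do, by prolonging the arc until both of its ends
run into it, a construction that also underlies the Luo--Tan identity \cite{LT}.
They then sort the resulting graphs into four topological types, each with three
subcases up to symmetry. Several of these are divided further, auxiliary arcs are
inserted when an edge is short, and a suitable simple geodesic is exhibited each
time. Here the graph is never classified and nothing is inserted. A single lemma
(Lemma \ref{lem:lanes}) produces simple geodesics whatever the topology, and a
single estimate (Lemma \ref{lem:periodic}) controls their endpoints whatever the
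edge lengths. What remains is a dichotomy on two angles.

Several ingredients have antecedents. Lemma \ref{lem:close} is a variant of
\cite[Lemma 2.2]{BP}. Lemma \ref{lem:periodic} combines the halving of an angle
in their ``loop trick'' with the cutting of a corner in their ``angle trick'',
and the geodesics we end up with are of the same kinds as theirs. Letting an end
merge into the arc is the train track idea of Thurston \cite{Th}, and the choice
between spiraling around a loop and returning along the arc is familiar from
McShane's description of the gaps between simple geodesics \cite{McS}. No result
from these papers is used in the proof.

\section{Preliminaries}

\subsection{Definitions and notations}

Write $X=\Hyp/G$. Every $w\neq1$ in $G$ is hyperbolic or parabolic, and we denote
by $w^\pm\in\partial\Hyp$ the limit of $w^nx$ as $n\to\pm\infty$, for any
$x\in\Hyp$. A complete geodesic of $\Hyp$ is called \emph{simple} if it crosses
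none of its translates under $G$. The Birman--Series set $\BS\subset X$ is the
union of the projections of these geodesics. We use two classical facts: the
closure of a simple complete geodesic of $X$ is a geodesic lamination, and the
vectors tangent to closed geodesics are dense in the unit tangent bundle of $X$.

We write $\angle_x(y,z)\in[0,\pi]$ for the angle at $x\in\Hyp$ between the
directions to $y$ and $z$, which may be ideal points. For fixed $x$, it satisfies
the triangle inequality. For distinct $x,y\in\Hyp$ and $\zeta\in\partial\Hyp$
with $\angle_y(x,\zeta)>0$, we have
\begin{equation}\label{eq:ideal}
\tan\frac{\angle_x(y,\zeta)}2=e^{-\dist(x,y)}\cot\frac{\angle_y(x,\zeta)}2 .
\end{equation}
Indeed, in the upper half-plane with $x=i$ and $y=ie^{-\dist(x,y)}$, both sides
equal $|\zeta|$.

A broken geodesic with consecutive corners $y,x,z$ \emph{turns} by
$\pi-\angle_x(y,z)$ at $x$. Corners at which it turns by $0$ are allowed.

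\subsection{Setup}

We need three lemmas in the hyperbolic plane. The first says that a geodesic
passes close to the middle of a long segment, provided that neither of its
endpoints requires a very sharp turn.

\begin{lemma}\label{lem:close}
Let $p$ be a point of a segment $[x,y]$, at distance at least $r>\log16$ from
both ends. Let $\xi,\eta\in\partial\Hyp$ satisfy
$\angle_x(y,\xi)\geq\frac\pi{24}$ and $\angle_y(x,\eta)\geq\frac\pi{24}$. Then
$\xi\neq\eta$, and the distance $d$ from $p$ to the geodesic $(\xi,\eta)$
satisfies $\tanh\frac d2\leq16e^{-r}$.
\end{lemma}

\begin{proof}
Put $q=16e^{-r}<1$ and $\alpha=2\arctan q<\frac\pi2$. Since
$\cot\frac\pi{48}<16$, formula \eqref{eq:ideal} shows that $\angle_p(x,\xi)$ and
$\angle_p(y,\eta)$ are at most $\alpha$. Hence
$\angle_p(\xi,\eta)\geq\pi-2\alpha>0$. By the formula for the angle of
parallelism,
$$
\sinh d=\cot\frac{\angle_p(\xi,\eta)}2\leq\tan\alpha=\frac{2q}{1-q^2},
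$$
which is equivalent to $\tanh\frac d2\leq q$.
\end{proof}

The second lemma supplies such angles. It makes no assumption on lengths.

\begin{lemma}\label{lem:periodic}
Let $\Delta$ be an oriented bi-infinite broken geodesic which some $w\in G$ moves
forward by one period. Suppose that a period has one or two corners, at which
$\Delta$ turns by a total of $\tau<\pi$. Then $w\neq1$, and if $[y,x]$ is the
side of $\Delta$ arriving at a corner $x$, then
$$
\angle_x(y,w^+)\geq\frac{\pi-\tau}2 .
$$
\end{lemma}

\begin{proof}
After subdividing the sides if necessary, there are two corners per period, so
that $y,x,wy,wx$ are consecutive corners. Let $\Delta$ turn by $\tau_1$ at $x$
and by $\tau_2$ at $wy$. As $\tau_2<\pi$, we have $wx\neq x$. In the possibly
degenerate triangle $x,wy,wx$, the angles $\alpha$ at $x$ and $\beta$ at $wx$
satisfy $\alpha+\beta\leq\tau_2$. Moreover
$$
\angle_x(y,wx)\geq\pi-\tau_1-\alpha
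\qquad\text{and}\qquad
\angle_x(y,w^{-1}x)=\angle_{wx}(wy,x)=\beta .
$$
Place $w^+$ at $\infty$ in the upper half-plane, so that $w(z)=\lambda z+\mu$
with $\lambda\geq1$ and $\mu$ real. The points $wx$ and $w^{-1}x$ lie on the same
hyperbolic circle around $x$, and the first is at least as high as the second.
Therefore $\angle_x(wx,w^+)\leq\angle_x(w^{-1}x,w^+)$. With
$\chi=\angle_x(y,w^+)$, the triangle inequality now gives
$$
\pi-\tau_1-\alpha-\chi\;\leq\;\angle_x(wx,w^+)\;\leq\;\angle_x(w^{-1}x,w^+)
\;\leq\;\beta+\chi ,
$$
and so $2\chi\geq\pi-\tau_1-\tau_2$.
\end{proof}

The third lemma is our test for simplicity.

\begin{lemma}\label{lem:simple}
Let $P$ be a path in $\Hyp$ whose two ends converge to distinct points
$\xi,\eta\in\partial\Hyp$. If every translate of $P$ that meets $P$ shares an
ideal endpoint with it, then $(\xi,\eta)$ is simple. In particular, if $w\in G$
represents a simple closed curve and $w^-\neq w^+$, then $(w^-,w^+)$ is simple.
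\end{lemma}

\begin{proof}
If $(\xi,\eta)$ crosses $(u\xi,u\eta)$ for some $u\in G$, then the four endpoints
are distinct and alternate on $\partial\Hyp$. This forces $P$ to meet $uP$,
contrary to the hypothesis. For the last statement, take for $P$ the
$w$-invariant lift of the curve, which is equal to or disjoint from each of its
translates.
\end{proof}

\section{Proof of the main result}

\subsection{A description of the method}

We will show that if $p$ is the midpoint of a simple geodesic arc of length $2R$,
with $R>\log160$, then
\begin{equation}\label{eq:goal}
\tanh\frac{\dist(p,\BS)}2\leq160\,e^{-R}.
\end{equation}
Theorem \ref{thm:main} follows by taking $R=\log\frac1\varepsilon+6$, because
$160e^{-6}\varepsilon<0.4\,\varepsilon<\tanh\frac\varepsilon2$ for
$0<\varepsilon\leq1$.

Both sides of \eqref{eq:goal} are continuous in $p$ and $R$, and a compact
embedded geodesic arc stays embedded under small perturbations. So we may assume
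that the arc lies on a closed geodesic $\gamma$. If $\gamma$ is simple, there is
nothing to prove. Otherwise, decreasing $R$ slightly, we may assume that the
endpoints of the arc avoid the finitely many points where $\gamma$ crosses itself.

Prolong the arc forward until it first meets itself, and then backward until it
first meets the arc obtained so far. Both meetings are transverse, since $\gamma$
is not simple. The prolonged arc has embedded interior, and each of its ends lands
on that interior. Lift it to a segment $I=[a,b]$ of $\Hyp$. The lift of $p$ on
$I$, again denoted by $p$, is at distance at least $R$ from $a$ and $b$. There are
interior points $a',b'$ of $I$, possibly equal, and elements $A,B\in G$ such that
$$
a=Aa'\qquad\text{and}\qquad b=Bb'.
$$
The segments $[a,a']$ and $[b',b]$ project to simple geodesic loops, whose angles
are
$$
\theta_a=\angle_a(b,Aa)\qquad\text{and}\qquad\theta_b=\angle_b(a,Bb).
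$$
From here on the roles of $a$ and $b$ are symmetric.

A traveler who follows $I$ to its end $b$ arrives on $BI$, and can go on towards
$Ba$ or towards $Bb$. We make this choice once and for all, and call $a$ or $b$,
accordingly, the \emph{destination} of $b$. We likewise choose a destination for
$a$, and we use the same two rules at the ends of every translate of $I$. This
defines two infinite broken geodesics, the \emph{routes} from $a$ and from $b$.
At an end with loop angle $\theta$, the traveler turns by $\pi-\theta$ if that end
is its own destination, and by $\theta$ otherwise. We use the following three
choices, where $\xi$ and $\eta$ are the limits of the routes from $a$ and $b$.
$$
\begin{array}{l|l|c|c}
\text{destinations}&\text{route from }b&\xi&\eta\\ \hline
\text{each end to itself}&b,\ Bb,\ B^2b,\ \dots&A^+&B^+\\
\text{each end to the other}&b,\ Ba,\ BAb,\ BABa,\ \dots&(AB)^+&(BA)^+\\
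\text{both ends to }a&b,\ Ba,\ BAa,\ BA^2a,\ \dots&A^+&B(A^+)
\end{array}
$$
(When we use the second row, Lemma \ref{lem:periodic} will show that $BA\neq1$.)
We first show that $(\xi,\eta)$ is simple unless the two routes meet head on, in
which case they close up into a simple curve. We then choose the destinations so
that Lemma \ref{lem:close} applies.

\subsection{Merging lanes}

\begin{lemma}\label{lem:lanes}
Suppose that the routes from $a$ and $b$ converge to distinct points
$\xi,\eta\in\partial\Hyp$. Then at least one of the following holds.
\begin{itemize}
\item[(i)] The geodesic $(\xi,\eta)$ is simple.
\item[(ii)] The two destinations differ, $a'$ lies on the closed segment from
$b'$ to the destination of $b$, and the closed curve on $X$ that follows $I$ and
then $[b',a']$ is homotopic to a simple closed curve.
\end{itemize}
\end{lemma}

\begin{proof}
Shorten $I$ at both ends to a segment $I_0=[a_0,b_0]$ that still has $a'$ and $b'$
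in its interior. It embeds in $X$, and we use the same names for its image. Thicken
it to a thin embedded rectangle $N\subset X$, with rescaled Fermi coordinates in
$[0,1]\times[-1,1]$ for which $a_0=(0,0)$ and $b_0=(1,0)$.

The piece $[b_0,b]$ of the arc leaves $N$ at $b_0$. If $N$ is thin enough then, by
transversality, this piece returns to $N$ only once, at a point $x_b$ of a long
side near $b'$, and stays in $N$ until it ends. The \emph{lane} from $b_0$ follows
the arc to $x_b$, and then follows the straight chord of $N$ from $x_b$ to $a_0$
or to $b_0$, according to the destination of $b$. Define $x_a$ and the lane from
$a_0$ in the same way. The pieces $[a_0,x_a]$ and $[b_0,x_b]$ are embedded and
disjoint, as they lie in the interior of the arc. If $a'\neq b'$, we take $N$ so
thin that the first coordinates of $x_a,x_b$ are in the same order as those of
$a',b'$.

\begin{figure}[h]
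\begin{center}
\begin{tikzpicture}[scale=0.8]
\foreach \s in {0,6,12}{
  \draw[gray] (\s,-1) rectangle (\s+4,1);
  \draw[very thick] (\s,0) node[left]{$a_0$} -- (\s+4,0) node[right]{$b_0$};}
\draw (1.3,1) node[above]{$x_b$} -- (0,0);
\draw (2.7,1) node[above]{$x_a$} -- (0,0);
\draw (7.3,1) node[above]{$x_b$} -- (10,0);
\draw (8.7,-1) node[below]{$x_a$} -- (6,0);
\draw (13.3,1) node[above]{$x_b$} -- (16,0);
\draw (14.7,1) node[above]{$x_a$} -- (12,0);
\end{tikzpicture}
\vspace{-18pt}
\end{center}
\caption{Some positions of the chords in $N$. They can cross only as on the right.}
\label{fig:lanes}
\end{figure}

Suppose that the two chords cross (Figure \ref{fig:lanes}). Then the destinations
differ, $x_a$ and $x_b$ are on the same side of $N$, and $x_a$ is nearer than $x_b$
to the destination of $b$. Joining $x_b$ to $x_a$ along that side closes the subarc
$[x_a,x_b]$ into a simple closed curve. It differs from the curve in (ii) only
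inside the disk $N$, so (ii) holds.

Otherwise $I_0$ and the two lanes form an embedded graph in $X$ with vertices $a_0$
and $b_0$. In its preimage in $\Hyp$, exactly one lane starts at each vertex, so
each vertex is the start of a unique infinite path of lanes. The paths starting at
$a_0$ and $b_0$ visit the same ends of the same translates of $I$ as the two routes,
up to a bounded distance, so they converge to $\xi$ and $\eta$. Let $P$ be the union
of these two paths with $I_0$. If a translate of $P$ meets $P$, then the two share a
vertex. Both then contain the infinite path of lanes from that vertex, so they share
an ideal endpoint. Lemma \ref{lem:simple} gives (i).
\end{proof}

\subsection{Choosing the destinations}

To prove \eqref{eq:goal}, it is enough to find a simple geodesic to which Lemma
\ref{lem:close} applies with $r=R-\log10$.

\medskip
\noindent{\it Case I: the angles $\theta_a,\theta_b$ are both at least
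$\frac{2\pi}3$, or both at most $\frac\pi3$.}

Send each end to itself if the angles are large, and to the other end if they are
small. Every turn is then at most $\frac\pi3$. The route from $b$ is part of the
periodic broken geodesic
$$
\dots,b',b,Bb,\dots\qquad\text{or}\qquad\dots,a',b,Ba,BAb,\dots
$$
with $w=B$ or $w=BA$ respectively. Its side arriving at $b$ lies in $I$, and
$\tau\leq\frac{2\pi}3$. Lemma \ref{lem:periodic} gives
$\angle_b(a,\eta)\geq\frac\pi6$, and by symmetry $\angle_a(b,\xi)\geq\frac\pi6$.
So Lemma \ref{lem:close} applies to $I$ and $(\xi,\eta)$, and we are done if this
geodesic is simple.

If it is not, then (ii) of Lemma \ref{lem:lanes} holds. The closed curve described
there lifts to the periodic broken geodesic
$$
\dots,a,b,Ca,Cb,\dots\qquad\text{where }C=BA^{-1},\quad Ca=Ba'.
$$
Its side $[b,Ca]$ is followed in one direction by the route from $b$, and in the
other by the route from $Ca$. So it turns by at most $\frac\pi3$ at each of $b$ and
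$Ca$. (If $a'=b'$, these two corners merge into one, where it turns by at most
$\frac{2\pi}3$ by the triangle inequality.) Lemma \ref{lem:periodic}, used with
both orientations, gives $\angle_b(a,C^+)\geq\frac\pi6$ and
$\angle_a(b,C^-)\geq\frac\pi6$. Thus Lemma \ref{lem:close} applies to $I$ and
$(C^-,C^+)$, which is simple by Lemma \ref{lem:simple}.

\medskip
\noindent{\it Case II: all other pairs of angles.}

We may assume that $\theta_a\geq\theta_b$, so that $\theta_a>\frac\pi3$ and
$\theta_b<\frac{2\pi}3$. Send both ends to $a$. Then $\xi=A^+$ and $\eta=B\xi$.
Lemma \ref{lem:periodic}, applied to $\dots,a',a,Aa,\dots$, gives
$\angle_a(b,\xi)\geq\frac{\theta_a}2>\frac\pi6$. Put
$\omega=\angle_{b'}(b,\xi)=\pi-\angle_{b'}(a,\xi)$. By \eqref{eq:ideal},
\begin{equation}\label{eq:omega}
\cot\frac\omega2\leq e^{-\dist(a,b')}\cot\frac\pi{12},
\end{equation}
and in particular $\omega\geq\frac\pi6$. Applying $B$ shows that
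$\angle_b(Bb,\eta)=\omega$, and therefore
$$
\angle_b(a,\eta)\geq|\omega-\theta_b| .
$$
If $|\omega-\theta_b|\geq\frac\pi{12}$, then Lemma \ref{lem:close} applies to $I$
and $(\xi,\eta)$. This geodesic is simple by Lemma \ref{lem:lanes}, because the
destinations agree.

If $|\omega-\theta_b|<\frac\pi{12}$, then $\theta_b>\frac\pi{12}$ and
$\omega<\frac{3\pi}4$, and \eqref{eq:omega} gives
$$
e^{\dist(a,b')}\leq\tan\frac{3\pi}8\,\cot\frac\pi{12}=(1+\sqrt2)(2+\sqrt3)<10 .
$$
So $p$ lies on $[b',b]$, at distance at least $R-\log10$ from both ends. Lemma
\ref{lem:periodic}, applied to $\dots,b',b,Bb,\dots$ with both orientations, shows
that $\angle_b(b',B^+)$ and $\angle_{b'}(b,B^-)$ are at least
$\frac{\theta_b}2>\frac\pi{24}$. Thus Lemma \ref{lem:close} applies to $[b',b]$ and
$(B^-,B^+)$. This geodesic is simple by Lemma \ref{lem:simple}, because $[b',b]$
projects to a simple loop.

\medskip
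This establishes \eqref{eq:goal}, and with it Theorem \ref{thm:main}. \qed

\section{A corollary}

We end by repeating the argument of \cite[Section 4.1]{BP} with the new constant.

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Let $X$ be closed, with systole $s\geq12$. Geodesic loops are not contractible, so
every geodesic arc shorter than $s$ is simple. Letting $R$ tend to $\frac s2$ in
\eqref{eq:goal} shows, as in the deduction of Theorem \ref{thm:main}, that every
point of $X$ is within $e^{6-s/2}$ of $\BS$. Building on work of Buser and Sarnak
\cite{BuSa}, Katz, Schaps and Vishne \cite{KSV} proved that there are Hurwitz
surfaces of arbitrarily large genus $g$ with $s\geq\frac43\log g$. For these,
$e^{6-s/2}\leq e^6g^{-2/3}$.
\end{proof}

\end{document}
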